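\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dist}{dist}
\newcommand{\df}[1]{\textbf{\boldmath #1}}

\title[Coloring trees with a universal range]
{Coloring regular trees with a universal range of dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that there is an absolute constant $k$ such that, for every $d$, the
$d$-regular tree has an automorphism-invariant $k$-dependent proper coloring
with $d+1$ colors. The case $d=2$ is a theorem of Holroyd and Liggett. In
earlier constructions with $d+1$ colors, the range of dependence grows with
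$d$. Our coloring comes from a local procedure that is allowed to use negative
probabilities. We show that the law of its output is nevertheless positive.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=(X_v)$ be a process indexed by the vertices of a graph. It is a
\df{$q$-coloring} if its values lie in $[q]:=\{1,\ldots,q\}$ and adjacent
vertices almost surely receive different values. It is \df{$k$-dependent} if
its restrictions to any two sets at distance greater than $k$ are independent,
and \df{finitely dependent} if this holds for some \df{range} $k$. It is
\df{invariant} if every automorphism of the graph preserves its law. We write
$T_d$ for the $d$-regular tree.

Holroyd and Liggett \cite{hl} found a $1$-dependent $4$-coloring and a
$2$-dependent $3$-coloring of $T_2=\Z$, both invariant. Holroyd \cite{h}
expressed the first as a finitary factor of an i.i.d.\ process. Whether $T_d$
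has any invariant finitely dependent coloring for $d\geq3$ was asked in
\cite{hl,lt,h2}, and has been answered in two ways. Tim\'ar \cite{timar}
obtained range $2$ with $3^{d(d+1)/2}$ colors. Akbari et al.\
\cite[Corollary~1.3]{akbari} obtained $d+1$ colors, the number guaranteed by
greedy coloring, with a range that grows with $d$.

We show that one need not choose between few colors and short range.

\begin{thm}\label{main}
There is an absolute constant $k$ such that, for every $d\geq2$, the tree
$T_d$ has an invariant $k$-dependent $(d+1)$-coloring.
\end{thm}

One cannot take $k=1$, since an invariant $1$-dependent coloring of $T_d$
needs at least $d^d/(d-1)^{d-1}\sim ed$ colors \cite{hl,lt}. The constant that
our proof gives is enormous, and we have not tried to reduce it.

The standard way to reach $d+1$ colors is to start from a finitely dependent
coloring with many colors and run a distributed color reduction algorithm. The
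range is then of the order of the number of rounds, for instance $\sqrt d$ for
the recent algorithm of Fuchs and Kuhn \cite{fk}. (See \cite{lower} for lower
bounds on such algorithms, proved on trees.) The difficulty is that the last
vertices to be colored may have just one color available. This is unlikely at
any given vertex, but a finitely dependent coloring must cope with it exactly,
even when it happens throughout a huge region.

\subsection*{Extensions and applications}

Theorem~\ref{main} extends to forests, and the law depends locally on the
forest.

\begin{cor}\label{forest}
With the same $k$, every forest of maximum degree at most $d$ has a
$k$-dependent $(d+1)$-coloring whose law on a finite set $A$ is determined by
$d$ and the isomorphism type of the $k$-neighborhood of $A$.
\end{cor}

As discussed in \cite{h}, coloring is a basic task for a network of machines,
and finite dependence limits what some machines can learn about others. The
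output of a classical or quantum distributed algorithm with $r$ rounds and no
shared resources has range $O(r)$, and its law depends locally on the network.
These two properties define the bounded-dependence model of \cite{akbari}, a
main source of lower bounds for quantum algorithms. For fixed $d$, quantum
algorithms can find a $(d+1)$-coloring with high probability in a bounded
number of rounds \cite{fls}, so the issue is the dependence on $d$.
Corollary~\ref{forest} says that $(d+1)$-coloring of forests has locality
$O(1)$ in the bounded-dependence model, uniformly in $d$. Hence no argument
based on independence and causality alone can give a lower bound that grows
with $d$.

Our proof uses the absence of cycles, and we do not obtain a universal range
for general graphs of maximum degree $d$. We also do not show that our
coloring is a finitary factor, and we do not consider fewer than $d+1$ colors.

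\subsection*{Outline of proof}

We begin with one round of random color trials. A typical vertex then sees
many repeated colors among its neighbors, so it has colors to spare. This
device is familiar from graph coloring and distributed computing
\cite{mr,eps}. Such vertices can wait until the end. The rare exceptional
vertices simply guess a color, which may create conflicts. We erase a ball
around each conflict and fill the erased region again.

The erased regions can be arbitrarily large, and we fill them using a finitely
dependent \emph{signed} measure. It is built from the graph polynomial of
\cite{at} by Lagrange interpolation, as in the coefficient formula of
\cite{kp}. The result is a finitely dependent signed law on configurations
without conflicts. Now, every such configuration could also have arisen with
no repairs at all. We prove that this explanation is far more likely than any
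given repair, whatever the configuration. A cluster expansion then shows that
the law is positive. (For the related link between positivity, zero-free
regions and the local lemma, see \cite{ss}.) The key estimate is that
exceptional vertices stay rare under arbitrary boundary conditions.

\section{The construction}\label{sec:con}

Vertices with colors to spare will be handled by the following tool, proved in
Section~\ref{sec:lists}.

\begin{prop}\label{lists}
Let $H$ be a graph of maximum degree at most $\Delta$, where $\Delta\geq1$,
and give each vertex a list of $M\geq108\Delta$ colors. There is a
$1$-dependent proper coloring from these lists whose law on a finite set $A$
depends only on the isomorphism type of the induced graph $H[A]$ with its
lists.
\end{prop}

Except in Section~\ref{sec:lists} and where stated otherwise, $d$ exceeds a
large absolute constant. Put
\[
q=d+1,\quad D=\lfloor10^{-9}q\rfloor,\quad K=216D,\quad L=10^{16},\quad m=3L,
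\]
so that $q^2/(KD)\leq L$. A \df{configuration} $\omega$ assigns five variables
to each vertex $v$ of $T_d$: a \df{proposal} $a_v\in\{0,\ldots,q\}$, a
\df{switch} $b_v\in\{0,1\}$, a \df{group} $g_v\in[m]$, a \df{guess}
$h_v\in[q]$, and a \df{threshold} $z_v\in[D]$. The pair $(h_v,z_v)$ is the
\df{mark} of $v$. Under the reference law $\pi$ all variables are independent.
The proposal is $0$ with probability $1/2$ and is otherwise uniform on $[q]$,
and the other variables are uniform.

Call $v$ \df{early} if $a_v\neq0$, $b_v=1$, and no neighbor of $v$ proposes
$a_v$. Let $\hat a_v=a_v$ if $v$ is early, and $\hat a_v=0$ if not. The
\df{surplus} $s_v$ is the number of early neighbors of $v$ minus the number of
distinct proposals among them. The \df{load} $\ell_v$ is the number of
neighbors of $v$ in group $g_v$. A vertex that is not early is \df{deferred}
if
\begin{equation}\label{defer}
z_v\leq\min\{s_v-K,\;2D-\ell_v\},
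\end{equation}
and \df{late} otherwise. According as the \df{type} of $v$ is early, late or
deferred, its \df{color} $y_v$ is $a_v$, $h_v$ or $0$. An edge $uv$ is a
\df{conflict} if $y_u=y_v\neq0$. Every conflict has a late endpoint.

\begin{prop}\label{partial}
There is an absolute constant $k_0$ such that, for all large $d$, some
invariant $k_0$-dependent random configuration on $T_d$ has no conflicts.
\end{prop}

This is proved in Sections~\ref{sec:late} and~\ref{sec:repair}.
Theorem~\ref{main} will follow by coloring the deferred vertices one group at
a time.

We keep track of ranges as follows. A \df{signed kernel} assigns to each input
labeling of the tree a consistent family of signed measures of total mass $1$,
one on the output labelings of each finite vertex set $A$. It has
\df{range $r$} if it commutes with automorphisms, the measure for $A$ depends
only on the input within distance $r$ of $A$, and the measure for $A\cup B$ is
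the product of those for $A$ and $B$ whenever $\dist(A,B)>r$. We regard the
input as part of the output. A kernel of range $r$ followed by one of range
$r'$ has range $r+2r'$. Indeed, if $\dist(A,B)>r+2r'$, the second kernel
splits into two factors whose inputs are at distance greater than $r$. A
nonnegative kernel of range $r$ with no input is an invariant $r$-dependent
process.

\section{Late vertex bound}\label{sec:late}

Fix a finite set $\cE$ of edges, and call a configuration \df{valid} if no
edge of $\cE$ is a conflict. For a finite vertex set $\gamma$, let $U(\gamma)$
be the set of vertices within distance $5$ of $\gamma$. The variables
\df{freed} by $\gamma$ are the proposals within distance $3$ of $\gamma$, the
switches and groups within distance $4$, and the marks within distance $5$.
The radii are chosen so that the following holds.
\begin{enumerate}[(F1)]
\item The freed variables do not affect $\hat a_v$ or $g_v$ when
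$\dist(v,\gamma)\geq5$. They do not affect any type or color outside
$U(\gamma)$.
\item If we start from a valid configuration and alter the freed variables
arbitrarily, then validity can be restored by changing the guesses of the late
vertices in $U(\gamma)$.
\end{enumerate}
For (F2), choose these guesses greedily. Any remaining conflict in $\cE$ would
join an early vertex at distance $5$ from $\gamma$ to a vertex outside
$U(\gamma)$, or lie wholly outside $U(\gamma)$. By (F1) it would have been
present at the start.

Fix a valid configuration, and hold its unfreed variables fixed. Let
$G=G_\gamma$ be the law of the freed variables under $\pi$, conditioned on
validity. All bounds below are uniform in $\cE$, $\gamma$ and the unfreed
variables. The goal of this section is the following.

\begin{lemma}\label{late}
For an absolute constant $\kappa>0$,
\[
G(\text{every vertex of $\gamma$ is late})\leq e^{-\kappa q|\gamma|}.
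\]
\end{lemma}

Our basic operation is to average over one mark. Suppose that $v\in U(\gamma)$
is not early, and fix all variables except its mark, which affects no color
other than $y_v$. The $\pi$-probability that no edge of $\cE$ at $v$ is a
conflict is
\[
Z_v=\beta_v+(1-\beta_v)f_v/q.
\]
Here $\beta_v$ is the probability of \eqref{defer}, and $f_v$ is the number of
colors in $[q]\setminus\{y_u:uv\in\cE\}$. Since $q=d+1$, we have
$f_v\geq s_v+1$. Thus $1/q\leq Z_v\leq1$, and $Z_v$ is increasing in $\beta_v$
and $f_v$. If $s_v$ or $\ell_v$ changes by one, then $\beta_v$ changes by at
most $1/D$. It does not change at all unless $s_v\geq K$ before and after, and
in that case $Z_v\geq K/q$. Therefore:
\begin{enumerate}[(F1)]\setcounter{enumi}{2}
\item With $f_v$ held fixed, changing $s_v$ or $\ell_v$ by one changes $Z_v$
by a factor of at most $1+L/q$.
\end{enumerate}
The neighbors of a vertex are pairwise non-adjacent, so their marks can be
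averaged independently. Applying (F3) to all of them costs at most $e^L$.

\begin{lemma}\label{fix}
Let $\dist(v,\gamma)\leq4$. Conditionally on any other proposals, switches and
groups, we have
\[
G(b_v=0)\geq q^{-2},\qquad q^{-1}\leq G(g_v=i)\leq D/(2q)\quad(i\in[m]).
\]
\end{lemma}

\begin{proof}
We may condition on all the other proposals, switches and groups. The value of
$b_v$ matters only if $b_v=1$ makes $v$ early. In that case, compare $b_v=1$
with $b_v=0$ and $h_v=a_v$. After this change $y_v\in\{0,a_v\}$. At each
neighbor, $f$ does not decrease and $s$ drops by at most one. By (F3),
$G(b_v=0)\geq q^{-1}e^{-L}G(b_v=1)$, which gives the first bound.

Let $W_i$ be the probability of validity, over the freed marks, when $g_v=i$.
Let $W_*$ be the same probability when $v$ is put in a new group of its own.
Passing from $*$ to $i$ can only lower $\beta$, and only at $v$ and at its
$n_i$ neighbors in group $i$. Lower these probabilities one at a time. At $v$
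we lose a factor of at most $q/K$, since $\beta_v>0$ implies $f_v>K$. Hence
\[
\frac Kq\Bigl(1+\frac Lq\Bigr)^{-n_i}\leq\frac{W_i}{W_*}\leq1.
\]
As $\sum_in_i=d$, we obtain $\sum_iW_i/W_*\geq(K/q)(m-L)=2KL/q\geq2q/D$. This
gives the upper bound on $G(g_v=i)$. Also
$G(g_v=i)\geq Ke^{-L}/(qm)\geq1/q$.
\end{proof}

Next we show that the effect of the boundary is tamed within three
generations. The use of the arithmetic-geometric mean inequality is modeled on
the analysis of uniform colorings of trees; see e.g.\ \cite{jonasson}.

Fix $v\in\gamma$, and let $1\leq\dist(u,v)\leq3$. Write $u^-$ for the neighbor
of $u$ in the direction of $v$. The other $d-1$ neighbors are the children of
$u$, and the \df{branch} of $u$ is its component in $T_d-u^-$. Set
$a_{u^-}=\alpha$ and $b_{u^-}=0$, and give $g_{u^-}$ any value, which we omit
from the notation. The types and colors in the branch are then determined by
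the variables in the branch. Let $N_u(\alpha)$ be the probability, over the
freed ones, that no edge of $\cE$ within the branch is a conflict. It is
positive by (F2). Let $Q_u^\alpha$ be the corresponding conditional law. This
is a conditioned version of $G$, with $\cE$ replaced by its part in the
branch, so Lemma~\ref{fix} applies to $g_u$.

\begin{lemma}\label{branch}
There are absolute constants $\eta,C>0$ such that, for all $\alpha$ and all
$c\in[q]$,
\begin{enumerate}[\rm(i)]
\item $Q_u^\alpha(y_u=c)\leq1-\eta$ if $\dist(u,v)\leq3$;
\item $Q_u^\alpha(a_u=c\text{ or }y_u=c)\leq C/q$ if $\dist(u,v)\leq2$;
\item $Q_u^\alpha(u\text{ is early})\geq1/400$ if $\dist(u,v)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{late}]
Root the tree outside $\gamma$. For $v\in\gamma$, define $s'_v$ and $\ell'_v$
like $s_v$ and $\ell_v$, but counting only the children of $v$. Then
$s_v\geq s'_v$ and $\ell_v\leq\ell'_v+1$. So if $v$ is late, the event
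\[
A_v=\{s'_v<K+D\}\cup\{\ell'_v\geq D\}
\]
occurs. Turning off the switch of a late vertex changes no type or color.
Hence the probability in question is at most
\begin{equation}\label{all}
2^{|\gamma|}\,G\bigl(A_v\cap\{b_v=0\}\text{ holds for all }v\in\gamma\bigr).
\end{equation}

Let $v$ be a deepest vertex of $\gamma$. Condition on all variables except the
mark of $v$ and the variables at strict descendants of $v$, and suppose that
$b_v=0$. Then $\hat a_v=0$, so the events in \eqref{all} for the other
vertices of $\gamma$ are determined. The conditional law of the branches of
the children $u$ of $v$ has density proportional to $Z_v\in[1/q,1]$ with
respect to $Q:=\bigotimes_uQ_u^{a_v}$. Thus $A_v$ has conditional probability
at most $q\,Q(A_v)$.

Put $p_{uc}=Q(\hat a_u=c)$ and $\lambda_c=\sum_up_{uc}$ for $c\in[q]$. By
Lemma~\ref{branch}, $p_{uc}\leq C/q$, and the average of the $\lambda_c$ is at
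least $1/500$. The function $\varphi(\lambda)=\lambda-1+e^{-\lambda}$ is
convex and increasing on $[0,\infty)$, so
\begin{align*}
\E_Qs'_v&=\sum_c\Bigl(\lambda_c-1+\prod_u(1-p_{uc})\Bigr)
\geq\sum_c\varphi(\lambda_c)-\sum_{u,c}p_{uc}^2\\
&\geq q\,\varphi(1/500)-C\geq10^{-6}q\geq4(K+D).
\end{align*}
By Lemma~\ref{fix}, $\E_Q\ell'_v\leq D/2$. Changing one branch alters each of
$s'_v$ and $\ell'_v$ by at most one. The bounded differences inequality
\cite{mcd} therefore gives $Q(A_v)\leq e^{-2\kappa q}$ for an absolute
constant $\kappa>0$. Repeating this for the remaining vertices of $\gamma$, in
order of decreasing depth, bounds \eqref{all} by
$(2qe^{-2\kappa q})^{|\gamma|}\leq e^{-\kappa q|\gamma|}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{branch}]
(i) Suppose that $u$ is early with color $c$, so that no child proposes $c$.
Replace $a_u$ by $0$ and require $h_u=c$. The first change multiplies the
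$\pi$-weight by $q$, and the second divides it by $q$. No other vertex becomes
early or ceases to be. At each child, $f$ does not decrease and $s$ drops by
at most one. By (F3),
\[
Q_u^\alpha(\hat a_u=c)\leq e^LQ_u^\alpha(\hat a_u=0,\ h_u=c).
\]
Given all other variables, $h_u$ is uniform on a set of at least $q-(d-1)=2$
colors. Hence $Q_u^\alpha(\hat a_u=0,\ h_u=c)\leq Q_u^\alpha(y_u\neq c)$, and
(i) holds with $\eta=1/(e^L+2)$.

For (ii) and (iii), condition on $g_u$. The \emph{weight} of an event is the
$\pi$-probability that it occurs and that the branch of $u$ has no conflict in
$\cE$. Let $w$ range over the children of $u$, and put $N=\prod_wN_w(0)$. We
express all weights in terms of $N$.

First, $N_w(c)\leq(1+1/q)N_w(0)$ for $c\in[q]$. Indeed, the proposal $c$ at
$u$ matters only if $w$ proposes $c$ and none of its children does. On that
event, replacing $a_w$ by $0$ changes no color in the branch of $w$, makes the
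proposal of $u$ irrelevant, and multiplies the probability by $q$. Ignoring
the constraints on the edges at $u$, we deduce that
\begin{equation}\label{notearly}
\text{weight}(\hat a_u=0,\ a_u=\alpha',\ h_u=c)\leq\pi(a_u=\alpha')\,eN/q
\end{equation}
for all $\alpha'$ and $c$.

Next, $u$ is early with color $c\neq\alpha$ precisely when $a_u=c$, $b_u=1$,
and no child proposes $c$. Compared with $a_u=0$, this raises each $s_w$ by at
most one, and forbids $y_w=c$ if $uw\in\cE$. Averaging over the marks of the
children, (F3) and monotonicity give
\begin{equation}\label{early}
\frac N{4q}\prod_wQ_w^0(a_w\neq c,\ y_w\neq c)
\leq\text{weight}(\hat a_u=c)\leq\frac{e^LN}{4q}.
\end{equation}

(ii) Since $Z_u\geq f_u/q$,
\[
\text{weight}(a_u=0)\geq\frac N{2q}\sum_c\prod_w\bigl(1-Q_w^0(y_w=c)\bigr).
\]
We have $1-p\geq\eta^{2p}$ for $0\leq p\leq1-\eta$, and
$\sum_{w,c}Q_w^0(y_w=c)\leq q$. By (i) and the arithmetic-geometric mean
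inequality, the total weight is at least $\eta^2N/2$. Now (ii) follows from
\eqref{notearly} and the upper bound in \eqref{early}.

(iii) By (ii), the numbers $p_{wc}=Q_w^0(a_w=c\text{ or }y_w=c)$ are at most
$1/2$, so $1-p_{wc}\geq4^{-p_{wc}}$. Their sum is at most $2d$. Sum the lower
bound in \eqref{early} over $d$ colors different from $\alpha$, and use the
same inequality of means. The event that $u$ is early has weight at least
$dN/(64q)\geq N/100$. By \eqref{notearly}, its complement has weight at most
$3N$.
\end{proof}

\section{Coloring from long lists}\label{sec:lists}

We define the coloring of Proposition~\ref{lists} by linear algebra, and then
check that it is positive. The check uses a signed version of the resampling
algorithm of Moser and Tardos \cite{moser,mt}, with runs counted backwards as
in entropy compression.

\begin{proof}[Proof of Proposition~\ref{lists}]
First let $H$ be finite, and let $\rho_v$ be the uniform law on the list of
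$v$. Consider the vector space of signed measures on all assignments of colors
from the lists. Let $\cP$ be the subspace supported on proper colorings. Let
$\cR_t$ be the span of the measures
\[
(\delta_c-t\rho_u)\otimes(\delta_c-t\rho_w)\otimes\mu,
\]
where $uw$ is an edge, $c$ is in both its lists, and $\mu$ is any signed
measure on the other coordinates. We claim that the whole space is
$\cP\oplus\cR_1$.

The space $\cR_0$ is complementary to $\cP$. For $t\neq1$ the map
$\delta_c\mapsto\delta_c-t\rho_v$ is invertible at each vertex, so
$\dim\cR_t=\dim\cR_0$. By semicontinuity of rank, $\dim\cR_1\leq\dim\cR_0$. It
thus suffices to show that $\cP$ and $\cR_1$ span.

Modulo $\cR_1$, on a monochromatic edge $uw$ we have
\begin{equation}\label{rule}
\delta_c\otimes\delta_c\equiv
\rho_u\otimes\delta_c+\delta_c\otimes\rho_w-\rho_u\otimes\rho_w.
\end{equation}
We apply this rule repeatedly, keeping a stack of vertices that meets every
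monochromatic edge. If the top vertex $u$ is in no monochromatic edge, pop it.
Otherwise, take the first neighbor $w$ of the same color (in some fixed
order), push $w$, and make a \emph{move}: resample $u$, or $w$, or both, with
the signs in \eqref{rule}. Stop when the stack is empty. A \emph{run} records
the initial assignment and all subsequent choices. Its weight is $\pm M^{-j}$,
where $j$ is the number of resampled values. Its \emph{script} records only
the pops, the neighbors $w$, and the kinds of move.

Fix the initial stack, a script with $n$ moves, and the final assignment.
Reading backwards, a single resampling can be undone in only one way, because
the two colors were equal before it. Each of the $j-n$ double resamplings can
be undone in at most $M$ ways. Hence
\begin{equation}\label{back}
\text{these runs have total absolute weight at most }M^{-n}.
\end{equation}
For a fixed initial stack there are $O((12\Delta)^n)$ scripts up to the $n$th
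move. So the expansion converges absolutely, and the unfinished part tends to
zero. Starting with all vertices on the stack proves the claim.

Let $P_H$ be the unique element of $\cP$ congruent to $\bigotimes_v\rho_v$. It
has total mass $1$. Summing out a vertex $v$ maps $\cP$ and $\cR_1$ into their
counterparts for $H-v$. By uniqueness, the corresponding marginal of $P_H$ is
$P_{H-v}$. Likewise, $P_H$ is the product of the measures for the components
of $H$, and it respects isomorphisms.

We now prove by induction on the number of vertices that
\begin{equation}\label{ratio}
\tfrac12P_{H-v}(x)\leq M\,P_H(x)\leq\tfrac32P_{H-v}(x)
\end{equation}
for every $v$ and every proper $x$, restricted as appropriate. By uniqueness,
$P_H$ is obtained by running the procedure from $P_{H-v}\otimes\rho_v$ with
only $v$ on the stack. The run with no moves contributes $P_{H-v}(x)/M$ to
$P_H(x)$. There are at most $4^n(3\Delta)^n$ complete scripts with $n$ moves,
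and each alters at most $n$ vertices besides $v$. Deleting those vertices and
using the induction hypothesis, we see that the initial assignment $x'$ of any
such run ending at $x$ has $0\leq P_{H-v}(x')\leq3^nP_{H-v}(x)$. By
\eqref{back}, the relative error is at most
$\sum_{n\geq1}(36\Delta/M)^n\leq1/2$. This proves \eqref{ratio}, so $P_H$ is a
probability measure. Kolmogorov's theorem handles infinite $H$.
\end{proof}

\section{Signed repair}\label{sec:repair}

With negative probabilities, lists of the greedy size are enough.

\begin{lemma}\label{interp}
Let $H$ be a finite graph. Give each vertex $v$ a set $\Lambda_v$ of
$\deg(v)+1$ integers and an integer $t_v$, with $t_u\neq t_v$ on every edge.
For $x\in\prod_v\Lambda_v$ put
\[
V(x)=\prod_v\ \prod_{c\in\Lambda_v\setminus\{x_v\}}\frac{t_v-c}{x_v-c}
\;\cdot\prod_{uv\in E(H)}\frac{x_u-x_v}{t_u-t_v}.
\]
Then $V$ has total mass $1$ and vanishes on improper colorings. Its marginal
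on a set $A$ depends only on the data within distance $1$ of $A$, and it
factorizes over sets at distance greater than $1$.
\end{lemma}

\begin{proof}
The product over edges is a polynomial of degree at most $\deg(v)$ in $x_v$.
By Lagrange interpolation, summing over $x_v$ deletes the factor of the vertex
$v$ and replaces $x_v$ by $t_v$. Do this for all $v\notin A$. Every edge
disjoint from $A$ then contributes $1$, and all the assertions follow.
\end{proof}

Fix a finite edge set $\cE$ and a proper coloring $t$ of $T_d$ with colors in
$[108q]$. For a configuration $\omega$, let $J=J(\omega)$ be the set of late
endpoints of conflicts in $\cE$. Say that two vertices are \df{linked} if
their distance is at most $11$. The \df{clusters} of $J$ are its components
under this relation. For distinct clusters, the sets $U(\gamma)$ are disjoint
and non-adjacent.

We will erase the variables freed by $J$, and replace those of each cluster
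$\gamma$ according to a signed measure $F_\gamma$. Note that the unfreed
variables extend to a valid configuration, since we could choose new guesses
on $J$ greedily. By (F1), the colors on edges meeting $U(\gamma)$ do not
involve variables freed by other clusters. So the law $G_\gamma$ of
Section~\ref{sec:late} is defined, and depends only on the variables not freed
by $J$. The same will be true of $F_\gamma$.

The \df{skeleton} $S$ of $\gamma$ is the smallest subtree containing $\gamma$.
It consists of $\gamma$ and the paths between its linked pairs, so
$S\subseteq U(\gamma)$. Since $T_d$ has no cycles, a spanning tree of the
links already gives all of $S$, so $|S|\leq11|\gamma|$. The \df{bush} of
$v\in S$ is the set of vertices whose nearest point in $S$ is $v$. We
construct $F_\gamma$ in three steps.

\smallskip
\emph{Step 1: separate the bushes.} Set $b_v=0$ and $g_v=1$ for every $v\in S$
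within distance $4$ of $\gamma$. By (F1), this determines $\hat a$ and $g$ on
all of $S$. Consequently, the types and colors in a bush involve none of the
remaining freed variables of other bushes.

Let $S'$ be the forest induced by the vertices of $S$ that are not early.
Assign to $v\in S$ the edges of $\cE$ that lie in its bush and meet
$U(\gamma)$. If $v\in S'$, assign to it also the edges of $\cE$ joining it to
early vertices of $S$. Let $\mu_v$ be the law under $\pi$ of the remaining
freed variables in the bush of $v$, conditioned on none of its assigned edges
being a conflict. This is well defined by (F2). Given the values set in this
step, $G_\gamma$ is $\bigotimes_{v\in S}\mu_v$ conditioned on the absence of
conflicts among the edges of $\cE$ within $S'$.

\smallskip
\emph{Step 2: color the skeleton.} Let $v\in S'$ have degree $n$ in $S'$.
Under $\mu_v$, given all other variables, $h_v$ is uniform on a set of at
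least $q-(d-n)=n+1$ colors. So any $n$ colors have total probability at most
$n/(n+1)\leq1-1/q$. Let $\Lambda_v$ consist of the $n+1$ likeliest values of
$h_v$, with ties broken numerically. Then
\begin{equation}\label{likely}
\mu_v(h_v=c)\geq q^{-2},\qquad c\in\Lambda_v.
\end{equation}
Choose $(x_v)_{v\in S'}$ according to the signed measure $V$ of
Lemma~\ref{interp}.

\smallskip
\emph{Step 3: fill the bushes.} Sample the bushes independently, from
$\mu_v(\,\cdot\mid h_v=x_v)$ for $v\in S'$, and from $\mu_v$ for
$v\in S\setminus S'$.

\begin{lemma}\label{repair}
The repair is a signed kernel with input $(\omega,t,\cE)$, whose range is
bounded by an absolute constant. It is supported on valid configurations, and
\[
|F_\gamma|\leq q^{99|\gamma|}\,G_\gamma\qquad\text{pointwise.}
\]
\end{lemma}

\begin{proof}
The set $J$, the skeletons, the laws $\mu_v$ and the lists $\Lambda_v$ are
equivariant functions of the input within bounded distance. Step~2, performed
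for all clusters at once, is a signed kernel of range $1$ by
Lemma~\ref{interp}. Step~3 makes independent choices at the skeleton vertices,
each affecting variables within distance $5$. So the composition has bounded
range.

For $v\in S'$ we have $y_v\in\{0,x_v\}$, and $x$ is proper. Hence no edge of
$\cE$ meeting $U(\gamma)$ is a conflict after the repair. Edges of $\cE$ that
meet no $U(\gamma)$ were not conflicts, and their colors are unchanged.

The denominators in $V$ are nonzero integers, and $S'$ has fewer than $|S|$
edges. Therefore $|V|\leq(108q)^{2|S|}q^{|S|}\leq q^{4|S|}$. By
\eqref{likely}, on the support of $F_\gamma$ we have
\[
|F_\gamma|\leq q^{6|S|}\bigotimes_{v\in S}\mu_v
\leq q^{6|S|}\,G_\gamma(\,\cdot\mid\text{the values of Step 1}).
\]
By Lemma~\ref{fix}, those values have probability at least $q^{-3|S|}$.
Finally, $9|S|\leq99|\gamma|$.
\end{proof}

We will use the following form of the Koteck\'y--Preiss theorem \cite{kopr}.
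Consider a finite family of nonempty finite sets $\gamma$, with weights
$w(\gamma)$ and a symmetric, reflexive relation of incompatibility. If
\begin{equation}\label{kp}
\sum_{\gamma'\text{ incompatible with }\gamma}|w(\gamma')|\,e^{|\gamma'|}
\leq|\gamma|\qquad\text{for all }\gamma,
\end{equation}
then the sum of $\prod_{\gamma\in\Gamma}w(\gamma)$ over pairwise compatible
families $\Gamma$ is nonzero. If the weights are real, the sum is positive, as
one sees by scaling them continuously to zero.

\begin{proof}[Proof of Proposition~\ref{partial}]
Keep $\cE$ and $t$ fixed. Sample $\omega$ from $\pi$, repair it, and let $\nu$
be the signed law of the result. Only the variables within distance $10$ of
$\cE$ are involved, so we may work on a finite product space. We claim that
$\nu\geq0$.

Fix a valid configuration $\sigma$. For a nonempty set $\gamma$ of endpoints
of edges of $\cE$ that is connected under linking, write $\sigma_\gamma$ for
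the values in $\sigma$ of the variables freed by $\gamma$. Resample these
variables from $\pi$, keeping the rest of $\sigma$. Let $p_\gamma$ be the
probability that the result has $J=\gamma$, and $p^0_\gamma$ the probability
that it is valid. Put
\[
w(\gamma)=p_\gamma\,\frac{F_\gamma(\sigma_\gamma)}{\pi(\sigma_\gamma)}
=\frac{p_\gamma}{p^0_\gamma}\cdot
\frac{F_\gamma(\sigma_\gamma)}{G_\gamma(\sigma_\gamma)}.
\]

Let $J$ have clusters $\gamma_1,\ldots,\gamma_n$, and let $\omega$ agree with
$\sigma$ outside the variables freed by $J$. Let $\omega^i$ equal $\omega$ on
the variables freed by $\gamma_i$, and $\sigma$ elsewhere. By (F1), the
conflicts of $\omega^i$ in $\cE$ are exactly those of $\omega$ that meet
$U(\gamma_i)$, and their endpoints have the same types. Hence $J(\omega)=J$ if
and only if $J(\omega^i)=\gamma_i$ for all $i$. Summing over $\omega$ and $J$
gives
\begin{equation}\label{gas}
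\nu(\sigma)=\pi(\sigma)\sum_J\ \prod_{\gamma\text{ a cluster of }J}w(\gamma).
\end{equation}

A configuration with $J=\gamma$ can be made valid by changing the guesses on
$\gamma$, and the vertices of $\gamma$ remain late. This map preserves
$\pi$-weights and is at most $q^{|\gamma|}$-to-one. So Lemma~\ref{late} gives
$p_\gamma/p^0_\gamma\leq(qe^{-\kappa q})^{|\gamma|}$. Together with
Lemma~\ref{repair}, this yields
\[
|w(\gamma)|\leq\bigl(q^{100}e^{-\kappa q}\bigr)^{|\gamma|}.
\]
The sum in \eqref{gas} runs over compatible families, where two sets are
incompatible if their distance is at most $11$. A ball of radius $11$ has at
most $q^{12}$ vertices, so each vertex lies in at most $(eq^{12})^n$ sets of
size $n$ that are connected under linking. The left side of \eqref{kp} is thus
at most $q^{12}|\gamma|\sum_{n\geq1}(e^2q^{112}e^{-\kappa q})^n$, which is
less than $|\gamma|$ for large $d$. Therefore $\nu(\sigma)>0$, proving the
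claim.

Now let $t$ be the $1$-dependent coloring from Proposition~\ref{lists} with
all lists equal to $[108q]$, independent of $\omega$. The result is a
probability law $\nu_\cE$ on valid configurations. By Lemma~\ref{repair}, the
map $\cE\mapsto\nu_\cE$ is a kernel whose range is at most an absolute
constant $k_0$. In particular, its marginal on a finite set $A$ is the same
for every $\cE$ that contains all edges within distance $k_0$ of $A$. Let
$\cE$ increase to the whole edge set. The limit is invariant and
$k_0$-dependent, and it has no conflicts.
\end{proof}

\section{Proof of main result}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $d_0$ be such that Proposition~\ref{partial} holds for $d\geq d_0$. For
such $d$, take the configuration that it provides, and put $X_v=y_v$ at early
and late vertices. We color the deferred vertices in $m$ stages, treating
those of group $i$ at stage $i$.

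By \eqref{defer}, the vertices of one stage induce a graph of maximum degree
less than $2D$. Each of them has $s_v>K$, so its neighbors use fewer than
$d-K$ distinct colors, however the earlier stages turned out. Give it the list
of the $K$ smallest colors in $[q]$ not yet used by its neighbors. Since
$K=108\cdot2D$, Proposition~\ref{lists} applies. Each stage is a nonnegative
kernel of range $1$. The result is an invariant $(d+1)$-coloring of range
$k_0+2m$.

For $d<d_0$, start from the invariant $1$-dependent $108d$-coloring given by
Proposition~\ref{lists}. Go through its color classes in order, and give each
vertex the smallest color in $[d+1]$ not already given to a neighbor. This has
range at most $1+216d_0$. Take $k$ to be the larger of the two bounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{forest}]
Embed each component in its own copy of $T_d$, color the copies independently,
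and restrict. Distances within components are preserved, so the result is
$k$-dependent. Divide a finite set $A$ into pieces by joining vertices at
distance at most $k$. The pieces have independent colors, and the subtree
spanned by each lies in the $k$-neighborhood of $A$. Any isomorphism between
finite subtrees of $T_d$ extends to an automorphism, so by invariance this
subtree determines the law of the piece.
\end{proof}

\end{document}
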